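\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\jb}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dispersive blow up for NLS with arbitrary power]{Dispersive blow up for nonlinear Schr\"odinger equations with arbitrary power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dispersive blow up is shown to occur for $i\partial_tu+\Delta u\pm|u|^pu=0$ in every dimension $n\ge1$ and for every $p>0$, including equations that are ill-posed in all Sobolev spaces. The initial data are smooth and bounded, and the solutions have the largest possible regularity, $H^{n/2}$. At this regularity, a solution can be unbounded exactly along any given closed subset of space-time. Its modulus can tend to infinity at every point of the set if and only if the set has zero logarithmic capacity. The possible power rates are also determined: a finite-mass solution can focus like $e^{it\Delta}|x|^{-a}$ if and only if $a<\min\{n/2,2/p\}$.
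\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is dispersive blow up, the formation of pointwise singularities from smooth, bounded data of finite mass through the focusing of ever shorter waves. The effect was noticed for the linear Korteweg-de Vries equation in \cite{BBM}. Its nonlinear theory is due to Bona and Saut \cite{BS1,BS2}.

The basic example concerns the free Schr\"odinger equation on $\R^n$. If
\begin{equation}\label{eq:old}
u_0(x)=\frac{e^{-i|x|^2/4t_*}}{(1+|x|^2)^{(n-a)/2}},\qquad 0\le a<\frac n2,
\end{equation}
then $e^{it_*\Delta}u_0$ behaves near the origin like $|x|^{-a}$ when $a>0$, and like $\log|x|$ when $a=0$. The question is whether such singularities also form in solutions of
\begin{equation}\label{eq:NLS}
i\partial_tu+\Delta u\pm|u|^pu=0,\qquad u\big|_{t=0}=u_0,\qquad x\in\R^n.
\end{equation}

An affirmative answer was given in \cite{BS2} for $n=1$ and $0<p<3$. Bona, Ponce, Saut and Sparber \cite[Theorem 3.4]{BPSS} treated all dimensions, provided that $p$ is an even integer or $p\ge\lfloor n/2\rfloor$. They solve \eqref{eq:NLS} in $H^s$ by the theory of \cite{CW1} and show that the Duhamel term is bounded when $s>\frac n2-\frac1{2p}$. Hong and Taskovi\'c \cite{HT} lowered this threshold to $s>\frac n2-\frac2{p+1}$, which corresponds to $a<\frac2{p+1}$ in \eqref{eq:old}. They also obtained blow up along a line for $p<3$, and along a sphere in $\R^3$ for $p<1$. The data used in both works lie in $H^s$ only for $s<n/2$.

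These arguments need well-posedness in $H^s$ with $s$ near $n/2$. For a fixed $p$ that is not an even integer, they therefore reach only finitely many dimensions. The obstacle is real. For such $p$, Pineau and Taylor \cite{PT} found small $C_c^\infty$ data with no solution in $C([0,T];H^s)$ for any $s\ge\max\{\frac n2-\frac2p,\,p+\frac72\}$. They deduced that for large $n$ the problem is ill-posed in every Sobolev space.

The purpose of the present work is to remove all restrictions on $n$ and $p$, and then to determine where and how fast solutions can blow up. Theorem \ref{thm:main} gives dispersive blow up for {\it every} $n\ge1$, {\it every} $p>0$ and both signs, with solutions in $C([0,T];H^{n/2})$. No larger index is possible, by Sobolev embedding. The singular set can be any closed subset of $\R^n\times(0,T)$. The modulus of the solution can tend to infinity at all points of this set exactly when the set has zero logarithmic capacity. Theorem \ref{thm:rate} shows that the profile $e^{it\Delta}|x|^{-a}$ occurs precisely for $a<\min\{\frac n2,\frac2p\}$, and that it does so for solutions which are $C^\infty$ before and after the singular time.

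The starting point is an idea of Cazenave and Naumkin \cite{CN}: the nonlinearity is smooth along a solution that never vanishes. Their lower bounds rely on weighted spaces of high regularity, which exclude blow up. In Theorem \ref{thm:main}, the solution is kept away from zero by adding a smooth, positive background to the data. The height of the background on each unit cube depends on the unknown Duhamel term, and the two are found together by a fixed-point argument. A maximal estimate keeps the background in $L^2$. The gain of regularity then comes from pairing that estimate with local smoothing, as in \cite{KPV,BPSS}. Theorem \ref{thm:rate} uses instead the generator of dilations, a known source of smoothing effects (see \cite{BHK}).

Section 2 collects the linear tools. The main theorem is stated and proved in Section 3, subject to a smoothing result which occupies Section 4. Blow-up rates are the topic of Section 5.

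\section{Mathematical preliminaries}

Throughout, $F(u)=|u|^pu$ and $\jb x=(1+|x|^2)^{1/2}$. Points of space-time are written $z=(x,t)$, with Euclidean norm $|z|$, and
\[
\rho(x,t)=|x|+|t|^{1/2},\qquad \cD g(t)=i\int_0^te^{i(t-\tau)\Delta}g(\tau)\,d\tau .
\]
Thus $(i\partial_t+\Delta)\cD g=-g$. A {\it free wave} is a function $e^{it\Delta}f$. Implicit constants may depend on $n$, $p$, $T$ and other fixed parameters.

\subsection{Some free waves}

The linear solutions needed below are superpositions of the Gaussian free waves
\[
\Gamma_r(x,t)=\frac{r^n}{(r^2+it)^{n/2}}\exp\Big(-\frac{|x|^2}{4(r^2+it)}\Big)=\Gamma_1\Big(\frac xr,\frac t{r^2}\Big),\qquad r>0.
\]
Since $|\Gamma_1|=\jb t^{-n/2}e^{-|x|^2/4\jb t^2}$, one has
\begin{equation}\label{eq:G1}
|\Gamma_r|\lesssim\min\{1,(r/\rho)^{n/2}\},\qquad |\Gamma_r-1|\lesssim\rho^2/r^2,
\end{equation}
and
\begin{equation}\label{eq:G2}
|\Gamma_r(x,t)-\Gamma_r(x,0)|\lesssim\frac{|t|}{r^2}\,e^{-|x|^2/16r^2}+\mathbf 1_{\{r^2<|t|\}}\frac{r^n}{|t|^{n/2}}\,e^{-r^2|x|^2/8t^2}.
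\end{equation}
To get \eqref{eq:G2}, integrate $\partial_t\Gamma_r$ if $|t|\le r^2$, and bound the two values separately otherwise.

\begin{lemma}\label{lem:log}
The free wave $\Lambda=\int_0^1\Gamma_r\,\frac{dr}r$ is smooth for $t\ne0$. It satisfies $|\widehat\Lambda(\xi,0)|\lesssim\jb\xi^{-n}$ and
\begin{equation}\label{eq:log}
\big|\Lambda(x,t)-\log^+(1/\rho)\big|\lesssim\jb x^{-n},\qquad |t|\le T.
\end{equation}
\end{lemma}

\begin{proof}
Each derivative of $\Gamma_r$ is $O(r^n)$, locally uniformly in $\{t\ne0\}$, which gives smoothness. The Fourier transform at $t=0$ is a multiple of $\int_0^1r^{n-1}e^{-r^2|\xi|^2}dr$. For $|x|\le1$, split the integral at $r=\min\{\rho,1\}$ and use \eqref{eq:G1} to obtain \eqref{eq:log}. For $|x|\ge1$, use \eqref{eq:G2}. Its last term contributes $O(|t|^{n/2}|x|^{-n})$, and the remaining terms decay rapidly.
\end{proof}

\begin{lemma}\label{lem:Omega}
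Given $T>0$, there is a free wave $\Omega$ with
\[
\re\Omega(x,t)\simeq|\Omega(x,t)|\simeq\jb x^{-n-1},\qquad|t|\le T,
\]
such that every derivative of $\Omega(\cdot,0)$ is $O(\jb x^{-n-1})$.
\end{lemma}

\begin{proof}
Let $\Omega=\int_R^\infty r^{-n-1}\Gamma_r\,\frac{dr}r$ with $R^2\ge T$. For fixed $c>0$,
\[
\int_R^\infty r^{-n-1}e^{-c|x|^2/r^2}\,\frac{dr}r\simeq(R+|x|)^{-n-1}
\]
uniformly in $R$. Hence \eqref{eq:G2} gives $|\Omega(x,t)-\Omega(x,0)|\le C_nTR^{-2}\,\Omega(x,0)$, and it suffices to take $R$ large. The last assertion follows by differentiating under the integral.
\end{proof}

The self-similar waves $\Psi_a=e^{it\Delta}|x|^{-a}$, $0<a<n$, were studied in \cite{CW2}. With a suitable $c_a>0$, they are given by
\[
\Psi_a=c_a\int_0^\infty r^{-a}\,\Gamma_r\,\frac{dr}r ,
\]
and they are smooth for $t\neq0$.

\begin{lemma}\label{lem:Psi}
If $0<a<n/2$, then $\Psi_a$ is continuous on $\R^{n+1}\setminus\{0\}$ and $|\Psi_a|\simeq\rho^{-a}$.
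\end{lemma}

\begin{proof}
Continuity follows from \eqref{eq:G1}. Since $\Psi_a(rx,r^2t)=r^{-a}\Psi_a(x,t)$ and $\Psi_a(x,-t)=\overline{\Psi_a(x,t)}$, it is enough to show that the radial function $\psi=\Psi_a(\cdot,1)$ has no zeros. By scaling and analytic continuation,
\[
\psi(0)=c_a\,i^{-a/2}\int_0^\infty r^{n-a}(r^2+1)^{-n/2}\,\frac{dr}r\ne0.
\]
Self-similarity gives $2\Delta\psi=i(a\psi+x\cdot\nabla\psi)$. Suppose that $\psi=0$ on $|x|=R$. Multiply the equation by $\bar\psi$, integrate over $|x|<R$ and take imaginary parts. The result is $(a-\frac n2)\int_{|x|<R}|\psi|^2\,dx=0$, a contradiction.
\end{proof}

\subsection{Estimates for the free Schr\"odinger group}

For $k\in\Z^n$, let $Q_k=k+[-2,2]^n$. Fix cut-offs $\chi\in C_c^\infty((-1,1)^n)$ and $\tilde\chi\in C_c^\infty((-2,2)^n)$ with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]^n$ and on $[-1,1]^n$ respectively. Their translates by $k$ are denoted $\chi_k$ and $\tilde\chi_k$. The local smoothing estimate (see \cite{CS} or \cite[Chapter 4]{LP}) states that
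\begin{equation}\label{eq:kato}
\sup_k\int_{-T}^T\|\tilde\chi_ke^{it\Delta}f\|_{H^{s+1/2}}^2\,dt\lesssim\|f\|_{H^s}^2,\qquad s\ge0.
\end{equation}
The logarithmic energy of a finite measure $\mu\ge0$ on $\R^{n+1}$ is
\[
\cE(\mu)=\iint\cL(z-z')\,d\mu(z)\,d\mu(z'),\qquad\cL(z)=\log\big(2+|z|^{-1}\big).
\]
Inequalities of the form \eqref{eq:max} below go back to \cite{KPV}, and \eqref{eq:trace} is a logarithmic relative of the estimates in \cite{BBCR}.

\begin{lemma}\label{lem:max}
If $\sigma>n/2$, then
\begin{equation}\label{eq:max}
\sum_k\ \sup_{Q_k\times[-T,T]}|e^{it\Delta}f|^2\lesssim\|f\|_{H^\sigma}^2 .
\end{equation}
If $f$ is a Schwartz function, then
\begin{equation}\label{eq:trace}
\int|e^{it\Delta}f(x)|\,d\mu(x,t)\lesssim\cE(\mu)^{1/2}\|f\|_{H^{n/2}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\sum_Nf_N$, $N=1,2,4,\dots$, be a Littlewood-Paley decomposition, with $\widehat f_N$ supported in $|\xi|\le2N$. Take a real $\phi\in C_c^\infty$ equal to $1$ on $|\xi|\le2$, and let $G_N(\cdot,t)$ be the convolution kernel of $e^{it\Delta}\phi(D/N)^2$. The function $G_1$ is $O(\jb t^{-n/2})$, and it decays faster than any power of $|x|$ in a region $|x|\ge C\jb t$. Rescaling yields
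\begin{equation}\label{eq:ker}
|G_N(z)|\lesssim N^n(1+N|z|)^{-n/2}\Big(1+\frac{|x|}{N\jb t}\Big)^{-n}.
\end{equation}
By the Cauchy-Schwarz inequality in $\xi$, every finite complex measure $\nu$ satisfies
\begin{equation}\label{eq:TT}
\Big|\int e^{it\Delta}f_N\,d\nu\Big|^2\le\|f_N\|_{L^2}^2\iint|G_N(z-z')|\,d|\nu|(z)\,d|\nu|(z').
\end{equation}

For arbitrary points $z_k\in Q_k\times[-T,T]$, the bound \eqref{eq:ker} gives
\[
\sup_l\sum_k|G_N(z_k-z_l)|\lesssim N^n+N^{n/2}\sum_{k\ne0}|k|^{-n/2}(1+|k|/N)^{-n}\lesssim N^n .
\]
Apply \eqref{eq:TT} to finite sums $\nu=\sum\alpha_k\delta_{z_k}$ and use Schur's test. It follows that the left side of \eqref{eq:max}, with $f_N$ in place of $f$, is $O(N^n\|f_N\|_{L^2}^2)$. Summing square roots over $N$ proves \eqref{eq:max}.

Next, choose $\nu$ with $|\nu|=\mu$ so that the integral on the left of \eqref{eq:TT} equals $\int|e^{it\Delta}f_N|\,d\mu$. Since $\sum_N(1+N|z|)^{-n/2}\lesssim\cL(z)$, the Cauchy-Schwarz inequality in $N$ gives \eqref{eq:trace}.
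\end{proof}

\subsection{Localization and composition}

Sobolev norms will be localized in two ways. For $s\ge0$, it is classical \cite{St} that
\begin{equation}\label{eq:loc}
\|f\|_{H^s}^2\simeq\sum_k\|\chi_kf\|_{H^s}^2\simeq\sum_k\|\tilde\chi_kf\|_{H^s}^2 .
\end{equation}
If $0\le s<n/2$, $f\in L^2$, and $\psi\in C_c^\infty(\R^n\setminus\{0\})$ equals $1$ on $\frac12\le|x|\le2$, then
\begin{equation}\label{eq:dyad}
\|f\|_{\dot H^s}^2\simeq\sum_{j\in\Z}2^{j(n-2s)}\|\psi\,f(2^j\cdot)\|_{H^s}^2 .
\end{equation}
Indeed, the sum is comparable to $\|f\|_{\dot H^s}^2+\sum_{|\alpha|\le s}\||x|^{|\alpha|-s}\partial^\alpha f\|_{L^2}^2$. This is clear for integer $s$. Otherwise it follows by splitting the double-integral norm of the derivatives of order $\lfloor s\rfloor$ at $|x-y|=|x|/4$. Hardy's inequality absorbs the weighted terms.

\begin{lemma}\label{lem:comp}
Let $s>0$, and let $\psi,\tilde\psi\in C_c^\infty$ with $0\le\tilde\psi\le1$ and $\tilde\psi=1$ on the support of $\psi$. There are constants $C$ and $L$ such that, if $0<\lambda\le|v|\le M\lambda$ on the support of $\tilde\psi$, then
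\[
\|\psi F(v)\|_{H^s}\le C\lambda^pM^L\|\tilde\psi v\|_{H^s}.
\]
\end{lemma}

\begin{proof}
Let $G$ be a smooth function on $\mathbb C$ which vanishes at $0$ and equals $F$ outside the open unit disc. Its derivatives grow at most polynomially. Moser's estimate \cite[Section 3.1]{Ta} therefore gives $\|G(\phi)\|_{H^s}\lesssim(1+\|\phi\|_{L^\infty})^L\|\phi\|_{H^s}$ for some $L$. By homogeneity, $\psi F(v)=\lambda^{p+1}\psi\,G(\tilde\psi v/\lambda)$, and the lemma follows.
\end{proof}

\section{Dispersive blow up for all powers and dimensions}

\subsection{Solutions and their uniqueness}

\begin{definition}
An {\it $H^s$-solution} of \eqref{eq:NLS} on $[0,T]$ is a function $u\in C([0,T];H^s)$ such that $F(u)\in L^1(0,T;H^s)$ and
\begin{equation}\label{eq:duh}
u=e^{it\Delta}u_0\pm\cD F(u).
\end{equation}
\end{definition}

By the Strichartz estimates, such a solution lies in $L^q(0,T;H^{s,r})$ for every admissible pair, that is, whenever $\frac2q+\frac nr=\frac n2$, $q>2$ and $r\ge2$. Hence it belongs to the class used in \cite{BPSS}. Although existence may fail for general data, uniqueness holds for all $p$.

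\begin{lemma}\label{lem:uniq}
Equation \eqref{eq:duh} has at most one solution in $C([0,T];H^{n/2})$. It also has at most one solution in $C([0,T];L^2)$ with $\int_0^T\|u(t)\|_{L^\infty}^p\,dt<\infty$.
\end{lemma}

\begin{proof}
One has $|F(u)-F(v)|\lesssim(|u|^p+|v|^p)|u-v|$, so the second claim follows from Gronwall's lemma. In the first class, $u$ and $v$ lie in $L^\infty(0,T;L^r)$ for all $2\le r<\infty$. Take an admissible pair with $r>2$ so close to $2$ that $pr/(r-2)\ge2$. If $u=v$ at the left end of an interval $J$, the Strichartz and H\"older inequalities give
\[
\|u-v\|_{L^q(J;L^r)}\lesssim\|F(u)-F(v)\|_{L^{q'}(J;L^{r'})}\lesssim|J|^{1-2/q}\|u-v\|_{L^q(J;L^r)} .
\]
Thus $u=v$ on $J$ if $J$ is short, and the argument can be repeated.
\end{proof}

\subsection{The main theorem}

A closed set $E\subset\R^{n+1}$ has {\it zero logarithmic capacity} if $\cE(\mu)=\infty$ for every probability measure $\mu$ with compact support in $E$. Countable closed sets and sufficiently thin Cantor sets are examples. In the next statement, limits and bounds are understood up to sets of measure zero.

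\begin{theorem}\label{thm:main}
Let $n\ge1$, $p>0$ and $T>0$, and fix either sign in \eqref{eq:NLS}. Let $E$ be a nonempty closed subset of $\R^{n+1}$ contained in $\R^n\times(0,T)$. There are data $u_0\in H^{n/2}\cap L^\infty\cap C^\infty$, arbitrarily small in $H^{n/2}\cap L^\infty$, with the following properties.
\begin{enumerate}
\item Problem \eqref{eq:NLS} has an $H^{n/2}$-solution $u$ on $[0,T]$, which is unique in $C([0,T];H^{n/2})$. Moreover,
\[
u-e^{it\Delta}u_0\in C([0,T];H^\sigma),\qquad\sigma=\tfrac n2+\tfrac14\min\{p,1\}.
\]
\item The solution is continuous on $(\R^n\times[0,T])\setminus E$, and it is unbounded in every neighborhood of every point of $E$.
\item If $E$ has zero logarithmic capacity, then
\begin{equation}\label{eq:dbu}
\lim_{z\to z_*}|u(z)|=+\infty\qquad\text{for every }z_*\in E.
\end{equation}
\end{enumerate}
Conversely, if some $H^{n/2}$-solution on $[0,T]$ satisfies \eqref{eq:dbu}, then $E$ has zero logarithmic capacity.
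\end{theorem}

The choice $E=\{(x_*,t_*)\}$ gives the blow up of \cite[Theorem 3.4]{BPSS} with no condition on $p$, in $H^s$ for all $s\le n/2$ at once.

\begin{proof}
{\it Step 1.} We begin with a variant of the classical construction of Evans potentials \cite{Ev}. Let $E'\subset E$ be nonempty, compact and of zero capacity. The claim is that there are functions $0\le\mu^\delta\in C_c^\infty(\R^{n+1})$, supported within distance $\delta$ of $E'$, such that
\begin{equation}\label{eq:evans}
\cL*\mu^\delta\ge1\ \text{ on }E',\qquad\|\mu^\delta\|_{L^1}+\cE(\mu^\delta)\to0\ \text{ as }\delta\to0.
\end{equation}

Let $\cL_\delta(z)=\log(2+(|z|+\delta)^{-1})$. This kernel is continuous, so some probability measure $\nu_\delta$ on $E'$ minimizes $\iint\cL_\delta(z-z')\,d\nu\,d\nu$. Call the minimum $V_\delta$. Comparing $\nu_\delta$ with its convex combinations with point masses shows that $\cL_\delta*\nu_\delta\ge V_\delta$ everywhere on $E'$. Also $V_\delta\to\infty$, since otherwise a weak limit of the $\nu_\delta$ would have finite energy. If $\phi_\delta$ is a standard even mollifier supported in $|z|\le\delta$, then
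\begin{equation}\label{eq:moll}
\cL*\phi_\delta\ge\cL_\delta,\qquad\cL*\phi_\delta*\phi_\delta\lesssim\cL_\delta\le\cL .
\end{equation}
Hence $\mu^\delta=V_\delta^{-1}\nu_\delta*\phi_\delta$ satisfies \eqref{eq:evans}, with mass and energy $O(1/V_\delta)$.

\smallskip
{\it Step 2.} Next we construct a free wave with the desired singularities. If $E$ has zero capacity, let $E_1\subset E_2\subset\cdots$ be nonempty compact sets with union $E$. Otherwise, let the $E_j$ be singletons which run infinitely often through each point of a countable dense subset of $E$. Let $E_*$ be the set of points lying in infinitely many $E_j$. It is dense in $E$, and equals $E$ in the first case.

Apply Step 1 to $E_j$ with a small $\delta_j\le1/j$, obtaining $\mu_j$ supported in $\R^n\times(0,T)$. The space-time convolution $U_j=\Lambda*\mu_j$ is the smooth free wave with data
\[
f_j=\Lambda(\cdot,0)*\int e^{-i\tau\Delta}\mu_j(\cdot,\tau)\,d\tau .
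\]
By Lemma \ref{lem:log} and the dual of \eqref{eq:trace}, $\|f_j\|_{H^{n/2}}\lesssim\cE(\mu_j)^{1/2}$. For fixed $j$ and $\delta_j\to0$, the mass of $\mu_j$ tends to zero while its support stays in a compact subset of $\{t>0\}$. Using Lemma \ref{lem:log} again, we may therefore arrange that
\[
\|\mu_j\|_{L^1}+\|f_j\|_{H^{n/2}}+\|f_j\|_{L^\infty}+\|f_j\|_{C^j(|x|\le j)}\le2^{-j}.
\]
Then $f=\sum f_j$ belongs to $H^{n/2}\cap L^\infty\cap C^\infty$. With $\mu=\sum\mu_j$, the free wave $U=e^{it\Delta}f$ equals $\sum U_j=\Lambda*\mu$ almost everywhere.

A small neighborhood of a point outside $E$ stays at a fixed positive distance from the support of $\mu_j$ for all large $j$. There $|U_j|\lesssim2^{-j}$ by \eqref{eq:log}, so $U$ is continuous off $E$. Since $\rho\le2|z|^{1/2}$ for $|z|\le1$, \eqref{eq:log} also gives $\re\Lambda\ge\frac12\cL-C$. Consequently,
\[
\re U\ge\tfrac12\sum_j\cL*\mu_j-C\qquad\text{on }\R^n\times[0,T].
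\]
Each summand is continuous, nonnegative and at least $1$ on $E_j$. Thus $\re U(z)\to+\infty$ as $z$ tends to any point of $E_*$.

\smallskip
{\it Step 3.} By \eqref{eq:log}, for $|t|\le T$,
\[
\re\Lambda\ge-C\jb x^{-n},\qquad|\Lambda|\lesssim\jb x^{-n}\log(2+|t|^{-1}).
\]
Put $b_k=C'\int\jb{k-y}^{-n}\,d\mu(y,\tau)$ with $C'$ large. The sequence $(b_k)$ is positive, and it lies in $\ell^2(\Z^n)$ by Minkowski's inequality. Using Minkowski's inequality in $t$ as well, one finds that for all $k$ and all $1\le q<\infty$,
\begin{equation}\label{eq:b}
\re U\ge-b_k\ \text{ on }Q_k\times[0,T],\qquad\|U\|_{L^q(0,T;L^\infty(Q_k))}\le C_qb_k .
\end{equation}

These are the hypotheses of Proposition \ref{prop:key} below. For all small $\eps>0$, it provides an $H^{n/2}$-solution with data $u_0=\eps(f+\varphi)$ and with $F(u)\in L^2(0,T;H^\sigma)$. Here $\varphi\in H^\infty$ is bounded in $H^\sigma$ independently of $\eps$. Together with Lemma \ref{lem:uniq}, this proves (1) and the assertions about $u_0$. Furthermore, $u-\eps U$ lies in $C([0,T];H^\sigma)$, so it is bounded and continuous. Assertions (2) and (3) now follow from Step 2.

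\smallskip
{\it Step 4.} For the converse, let $u$ be an $H^{n/2}$-solution satisfying \eqref{eq:dbu}. Suppose that $\nu$ is a probability measure of finite energy with compact support in $E$. By \eqref{eq:moll}, $\cE(\nu*\phi_\delta)\lesssim\cE(\nu)$. As $\nu*\phi_\delta\in C_c^\infty$, inequality \eqref{eq:trace} for this measure extends by density to all of $H^{n/2}$. Applying it under the integral in \eqref{eq:duh} gives, for small $\delta$,
\[
\int|u|\,(\nu*\phi_\delta)\,dz\lesssim\cE(\nu)^{1/2}\big(\|u_0\|_{H^{n/2}}+\|F(u)\|_{L^1(0,T;H^{n/2})}\big).
\]
But for each $M$, \eqref{eq:dbu} implies that $|u|\ge M$ in a neighborhood of the support of $\nu$. The left side therefore tends to infinity as $\delta\to0$, a contradiction.
\end{proof}

\begin{remark}
The data in Theorem \ref{thm:main} are constructed, and nothing is claimed about the particular data \eqref{eq:old}. The characterization concerns $H^{n/2}$-solutions. For $s<n/2$ larger sets can occur, as in \cite{HT}, and these are not characterized here.
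\end{remark}

\section{Smoothing of the Duhamel term over a positive background}

The following result completes the proof of Theorem \ref{thm:main}. Write $\gamma=\min\{p,1\}$, so that $\sigma=\frac n2+\frac\gamma4$.

\begin{proposition}\label{prop:key}
Let $f\in H^{n/2}$, and suppose that $U=e^{it\Delta}f$ satisfies \eqref{eq:b} for a positive sequence $(b_k)\in\ell^2$. Then for every sufficiently small $\eps>0$ there is $\varphi\in H^\infty$, bounded in $H^\sigma$ independently of $\eps$, such that \eqref{eq:NLS} with $u_0=\eps(f+\varphi)$ has an $H^{n/2}$-solution on $[0,T]$ with $F(u)\in L^2(0,T;H^\sigma)$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the closed unit ball of $L^2(0,T;H^\sigma)$. All constants below are independent of $g\in\mathcal B$ and of $k$.

\smallskip
{\it Step 1.} We first attach a background to each $g\in\mathcal B$. Set
\[
c_k=b_k+\sup_{Q_k\times[0,T]}|\cD g|,\qquad\lambda_k=\sum_lc_l\jb{k-l}^{-n-1}\ge c_k .
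\]
By \eqref{eq:max} and Minkowski's inequality, $\|(c_k)\|_{\ell^2}\lesssim1$. Young's inequality then gives $\|(\lambda_k)\|_{\ell^2}\lesssim1$. Multiply the wave $\Omega$ of Lemma \ref{lem:Omega} by a constant so that $\re\Omega\ge2$ on $Q_0\times[0,T]$, and define
\[
P_g(x,t)=\sum_lc_l\,\Omega(x-l,t),\qquad v_g=U+P_g+\cD g .
\]
Then $P_g=e^{it\Delta}\varphi_g$, where $\|\varphi_g\|_{H^j}\le C_j$ for every $j$, again by Young's inequality.

On $Q_k\times[0,T]$ one has $\re P_g\ge2c_k$ and $\re P_g\simeq|P_g|\simeq\lambda_k$. Therefore $\re v_g\ge\re P_g-c_k\ge\frac12\re P_g$ there, and
\begin{equation}\label{eq:harnack}
\lambda_k\lesssim|v_g(x,t)|\lesssim\lambda_kM_k(t),\qquad M_k(t)=1+b_k^{-1}\|U(t)\|_{L^\infty(Q_k)} .
\end{equation}
By \eqref{eq:b}, the functions $M_k$ are bounded in $L^q(0,T)$ for each $q<\infty$.

\smallskip
{\it Step 2.} We claim that
\begin{equation}\label{eq:smooth}
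\|F(v_g)\|_{L^2(0,T;H^\sigma)}\le C_0 .
\end{equation}
Let $A_k(t)=\|\tilde\chi_kv_g(t)\|_{H^{n/2}}$ and $B_k(t)=\|\tilde\chi_kv_g(t)\|_{H^{(n+1)/2}}$. From \eqref{eq:loc}, \eqref{eq:kato} and Minkowski's inequality,
\[
\sup_t\sum_kA_k(t)^2+\sup_k\int_0^TB_k(t)^2\,dt\lesssim1 .
\]
Interpolation gives $\|\tilde\chi_kv_g\|_{H^\sigma}^2\le A_k^{2-\gamma}B_k^\gamma\lesssim A_k^{2(1-\gamma)}B_k^\gamma$. Now use \eqref{eq:loc}, then Lemma \ref{lem:comp} with \eqref{eq:harnack}, and then H\"older's inequality in $(k,t)$:
\begin{align*}
\int_0^T\|F(v_g)\|_{H^\sigma}^2\,dt
&\lesssim\sum_k\int_0^T\lambda_k^{2p}M_k^{2L}A_k^{2(1-\gamma)}B_k^\gamma\,dt\\
&\le\Big(\sum_k\int_0^TA_k^2\,dt\Big)^{1-\gamma}\Big(\sum_k\lambda_k^{2p/\gamma}\int_0^TM_k^{2L/\gamma}B_k\,dt\Big)^\gamma .
\end{align*}
The last time integral is bounded uniformly in $k$, by the Cauchy-Schwarz inequality. Since $2p/\gamma\ge2$, also $\sum\lambda_k^{2p/\gamma}\lesssim1$. This proves \eqref{eq:smooth}.

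\smallskip
{\it Step 3.} If $\eps^pC_0\le1$, then $\Phi(g)=\pm\eps^pF(v_g)$ maps $\mathcal B$ into itself. In the weak topology, $\mathcal B$ is convex, compact and metrizable. To check that $\Phi$ is continuous, let $g_j\rightharpoonup g$ in $\mathcal B$.

Point values of $\cD g$ are bounded linear functionals of $g$, so $\cD g_j\to\cD g$ pointwise. The functions $\cD g_j$ are bounded in $C([0,T];H^\sigma)$, and their time derivatives are bounded in $L^2(0,T;H^{\sigma-2})$. As $\sigma>n/2$, interpolation and Sobolev embedding show that they are equicontinuous in $(x,t)$. The convergence is therefore locally uniform, and $c_k(g_j)\to c_k(g)$ for each $k$.

These coefficients are uniformly bounded, so $P_{g_j}\to P_g$ pointwise and boundedly. Thus $v_{g_j}\to v_g$ almost everywhere, with $|v_{g_j}|\le|U|+C$. By dominated convergence, $F(v_{g_j})\to F(v_g)$ in $L^1_{\rm loc}$. In view of \eqref{eq:smooth}, $\Phi(g_j)\rightharpoonup\Phi(g)$.

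The Schauder-Tychonoff theorem now provides $g\in\mathcal B$ with $g=\Phi(g)$. Then $u=\eps v_g$ satisfies \eqref{eq:duh} with $u_0=\eps(f+\varphi_g)$, as required.
\end{proof}

\section{The rate of dispersive blow up}

Let $0<a<n$. A function $u$ is said to have {\it dispersive blow up of order $a$} at $(x_*,t_*)$ if, for some constant $c\ne0$,
\begin{equation}\label{eq:order}
u_r(x,t):=r^au(x_*+rx,t_*+r^2t)\longrightarrow c\,\Psi_a(x,t)\qquad\text{as }r\to0,
\end{equation}
locally uniformly in $\{t<0\}$.

\begin{theorem}\label{thm:rate}
Let $n\ge1$, $p>0$, $x_*\in\R^n$ and $0<t_*<T$, and fix either sign in \eqref{eq:NLS}. Suppose that
\begin{equation}\label{eq:range}
0<a<\min\{n/2,\,2/p\}
\end{equation}
and $0\le s<\frac n2-a$. There are data $u_0\in H^s\cap L^\infty\cap C^\infty$ and an $H^s$-solution $u$ on $[0,T]$ such that
\begin{enumerate}
\item $u$ lies in the second uniqueness class of Lemma \ref{lem:uniq},
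\item $u$ is $C^\infty$ for $t\ne t_*$ and is continuous away from $(x_*,t_*)$, and
\item $u(x,t)/\Psi_a(x-x_*,t-t_*)$ has a positive limit as $(x,t)\to(x_*,t_*)$.
\end{enumerate}
In particular, $u$ has dispersive blow up of order $a$, and near the singular point
\[
|u(x,t)|\simeq\big(|x-x_*|+|t-t_*|^{1/2}\big)^{-a}.
\]
Conversely, if a distributional solution $u\in L^\infty(0,t_*;L^2)$ has dispersive blow up of order $a$, then \eqref{eq:range} holds.
\end{theorem}

The solution will be built outward from the singular time. Its Duhamel term is not required to be bounded, only to be smaller than the linear part at each point.

\subsection{The linear part}

Assume \eqref{eq:range} and put $\theta=1-ap/2>0$. After increasing $s$ if necessary, we may suppose that $\max\{0,\frac n2-a-\theta\}<s<\frac n2-a$. Define
\[
\beta=\min\{s,1,np/2\},\qquad m=\frac{n+\beta}2,\qquad h(r)=\min\{r^{-a},r^{-m}\},\qquad W=h(\rho).
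\]
Then $\frac n2<m<n-a$ and $\beta\le mp$. For $0<t\le1$, it follows that
\begin{equation}\label{eq:W}
\|W(t)\|_{L^2}\lesssim1,\qquad W^p\lesssim t^{\theta-1}\jb x^{-\beta}.
\end{equation}
Let $S=x\cdot\nabla+2t\partial_t$ be the generator of parabolic dilations.

\begin{lemma}\label{lem:U}
The free wave $U=c_a\int_0^\infty h(r)\Gamma_r\,\frac{dr}r$ has real, radial data in $H^s$, and is continuous away from the origin. The difference $U-\Psi_a$ is bounded, and $\|S^jU(t)\|_{L^2}\le C_j$ for all $j$. For some $t_0\in(0,\frac1{16}]$,
\[
|U|\simeq W\quad\text{and}\quad|SU|\lesssim W\qquad\text{for }0\le t\le t_0 .
\]
\end{lemma}

\begin{proof}
The norm bounds follow from $\|\Gamma_r(0)\|_{H^s}\lesssim r^{n/2}+r^{n/2-s}$ and $\|S^j\Gamma_r(t)\|_{L^2}=C_jr^{n/2}$. Continuity and the boundedness of $U-\Psi_a$ follow from \eqref{eq:G1}. By Lemma \ref{lem:Psi}, there is $r_0>0$ such that $|U|\simeq W$ for $\rho\le2r_0$.

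For $|x|\ge r_0$ one has $U(x,0)\simeq|x|^{-m}$. Use $h\le r^{-m}$ with the first term in \eqref{eq:G2}, and $h\le r^{-a}$ with the second. This gives
\[
\int_0^\infty h(r)\,|\Gamma_r(x,t)-\Gamma_r(x,0)|\,\frac{dr}r\lesssim t\,|x|^{-m-2}+t^{n/2-a}|x|^{a-n}.
\]
As $m<n-a$, we get $|U|\simeq W$ for $t\le t_0$ if $t_0\le r_0^2$ is small. The same bound and \eqref{eq:G1} show that $\int h|\Gamma_r|\,\frac{dr}r\lesssim W$. Finally, $S\Gamma_r=-r\partial_r\Gamma_r$, so $SU=c_a\int rh'(r)\Gamma_r\,\frac{dr}r$, and $|rh'|\le mh$.
\end{proof}

\subsection{A pointwise bound for the Duhamel term}

\begin{lemma}\label{lem:ode}
Let $A=\{\frac14<|y|<2\}$ and $0<\nu\le1$. If $\phi$ is radial and $2\nu\Delta\phi-iy\cdot\nabla\phi=G$ in $A$, then, uniformly in $\nu$,
\[
\|\phi\|_{L^\infty(A)}\lesssim\|\phi\|_{L^2(A)}+\|G\|_{L^2(A)} .
\]
\end{lemma}

\begin{proof}
In the variable $r=|y|$, the homogeneous equation has the solutions $1$ and
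\[
Z(r)=\frac1{2\nu}\int_1^r\xi^{1-n}e^{i\xi^2/4\nu}\,d\xi=-ir^{-n}e^{ir^2/4\nu}+ie^{i/4\nu}+O(\nu).
\]
In particular, $Z$ is bounded uniformly in $\nu$. Variation of constants gives
\[
\phi(r)=c_1+c_2Z(r)+\int_1^r\big(Z(r)-Z(\xi)\big)\xi^{n-1}e^{-i\xi^2/4\nu}G(\xi)\,d\xi,
\]
where the integral is $O(\|G\|_{L^2})$. The $L^2$-distance from $Z$ to the constants is positive and continuous in $\nu$, and it tends to $\|r^{-n}\|_{L^2(A)}$ as $\nu\to0$. It is thus bounded below, whence $|c_1|+|c_2|\lesssim\|\phi\|_{L^2}+\|G\|_{L^2}$.
\end{proof}

For functions $g$ on $\R^n\times(0,t_0)$, put
\[
[g]_j=\sup_{0<\tau\le t_0}\tau^{1/2-\theta}\|S^jg\|_{L^2(\R^n\times(\tau/4,\tau))} .
\]
Summing over the intervals $(4^{-l-1}t,4^{-l}t)$ shows that $\int_0^t\|S^jg\|_{L^2}\,d\tau\le Ct^\theta[g]_j$. The dilations $T_\eta g(x,t)=g(e^\eta x,e^{2\eta}t)$, $\eta\le0$, satisfy $T_\eta\cD=e^{2\eta}\cD T_\eta$. Differentiating at $\eta=0$ gives $S^j\cD g=\cD(S+2)^jg$. Hence
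\begin{equation}\label{eq:SD}
\|S^j\cD g(t)\|_{L^2}\le t^\theta\Big(C[g]_j+C_j\sum_{i<j}[g]_i\Big),
\end{equation}
with $C$ independent of $j$.

\begin{proposition}\label{prop:point}
There are $\delta>0$ and an integer $K$ with the following property. Let $g$ be radial, with
\begin{equation}\label{eq:class}
|g|\le W^{p+1},\qquad\|g(t)\|_{H^s}\le t^{\theta-1},\qquad[g]_j\le1\ \text{ for }0\le j\le K .
\end{equation}
Then $w=\cD g$ satisfies $|w|+|Sw|\lesssim\min\{1,\rho\}^\delta\,W$ for $0<t\le t_0$. Moreover, $w(\cdot,t)\to0$ as $t\to0$, locally uniformly in $\R^n\setminus\{0\}$.
\end{proposition}

\begin{proof}
Let $2\delta=\min\{\theta,\beta/2\}$, and choose $K\ge n(n+2)$ with $(n+2)(2\delta+\frac n2)\le\delta K$.

\smallskip
{\it Step 1.} For $0\le\beta\le1$ and $|t|\le1$, one has the standard estimate
\[
\|\jb x^\beta e^{it\Delta}f\|_{L^2}\lesssim\|\jb x^\beta f\|_{L^2}+\|f\|_{H^\beta}.
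\]
It follows by interpolation from $xe^{it\Delta}=e^{it\Delta}(x-2it\nabla)$; see also \cite{NP}. Together with \eqref{eq:W}, \eqref{eq:SD} and \eqref{eq:class}, it gives
\begin{equation}\label{eq:global}
\|w(t)\|_{H^s}+\|\jb x^\beta w(t)\|_{L^2}+\sum_{j\le K}\|S^jw(t)\|_{L^2}\lesssim t^\theta .
\end{equation}

\smallskip
{\it Step 2.} Fix $(x_1,t_1)$ with $0<t_1\le t_0$, and set
\[
r=\rho(x_1,t_1),\qquad\nu=t_1/r^2,\qquad y_1=x_1/r,\qquad\zeta=\min\{r,1/r\}.
\]
Then $|y_1|+\nu^{1/2}=1$. If $\nu\ge\frac14$, let $Y=\{|y|<2\}$; in this case $|y_1|\le\frac12$ and $r\le\frac12$. If $\nu<\frac14$, let $Y=A$, which contains $y_1$. For $y\in Y$ and $\eta\in J=[-\log2,0]$, write $(x,t)=(re^\eta y,t_1e^{2\eta})$ and
\[
\tilde w(y,\eta)=\frac{w(x,t)}{h(r)},\qquad\tilde g(y,\eta)=\frac{t\,g(x,t)}{h(r)} .
\]
In this region $\rho\simeq r$, $S=\partial_\eta$ and $dx\,dt\simeq r^nt_1\,dy\,d\eta$. The equation for $w$ becomes
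\begin{equation}\label{eq:resc}
2\nu\Delta_y\tilde w-iy\cdot\nabla_y\tilde w=-i\partial_\eta\tilde w-2\tilde g .
\end{equation}

If $r\le1$, Hardy's inequality and \eqref{eq:global} give $\|\tilde w(\cdot,\eta)\|_{L^2(Y)}\lesssim r^{a-n/2+s+2\theta}\le r^\theta$, while $|\tilde g|\lesssim t_1h(r)^p\le r^{2\theta}$. If $r\ge1$, the weighted bound in \eqref{eq:global} gives $\|\tilde w(\cdot,\eta)\|_{L^2(Y)}\lesssim r^{m-n/2-\beta}=r^{-\beta/2}$, while $|\tilde g|\lesssim r^{-\beta}$. In both cases,
\begin{equation}\label{eq:low}
\|\tilde w\|_{L^2(Y\times J)}+\|\tilde g\|_{L^\infty(Y\times J)}\lesssim\zeta^{2\delta}.
\end{equation}
For $j\le K$, \eqref{eq:class} and \eqref{eq:global} give the cruder bound
\begin{equation}\label{eq:high}
\|\partial_\eta^j\tilde w\|_{L^2(Y\times J)}+\|\partial_\eta^j\tilde g\|_{L^2(Y\times J)}\lesssim\frac{t_1^\theta}{h(r)\,r^{n/2}}\le t_1^\theta\,\zeta^{-n/2}.
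\end{equation}

\smallskip
{\it Step 3.} The power of $\zeta$ lost in \eqref{eq:high} does not depend on $j$, so interpolation removes it. On $J$ one has the Gagliardo-Nirenberg inequalities
\begin{equation}\label{eq:GN}
\|\phi^{(j)}\|_{L^2}\lesssim\|\phi\|_{L^2}^{1-j/K}\|\phi\|_{H^K}^{j/K},\qquad
\|\phi^{(j)}\|_{L^{2K/j}}\lesssim\|\phi\|_{L^\infty}^{1-j/K}\|\phi\|_{H^K}^{j/K}.
\end{equation}
Apply the first to $\tilde w(y,\cdot)$ and the second to $\tilde g(y,\cdot)$, and integrate in $y$. By \eqref{eq:low}, \eqref{eq:high} and the choice of $K$,
\[
\|\partial_\eta^j\tilde w\|_{L^2(Y\times J)}+\|\partial_\eta^j\tilde g\|_{L^{2n}(Y\times J)}\lesssim\zeta^\delta,\qquad j\le n+2 .
\]
Let $w_j$ and $g_j$ be the traces of these derivatives at $\eta=0$. Then
\[
\|w_j\|_{L^2(Y)}+\|g_j\|_{L^{2n}(Y)}\lesssim\zeta^\delta,\qquad j\le n+1,
\]
and \eqref{eq:resc} gives
\[
2\nu\Delta w_j-iy\cdot\nabla w_j=-iw_{j+1}-2g_j,\qquad j\le n .
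\]

If $\nu<\frac14$, Lemma \ref{lem:ode} shows that $w_0$ and $w_1$ are $O(\zeta^\delta)$ in $L^\infty(A)$.

If $\nu\ge\frac14$, the equations are uniformly elliptic. Let $1\le l\le n$, and suppose that $w_0,\dots,w_{l+1}$ are $O(\zeta^\delta)$ in $L^{2n/l}$ on a ball. This is true for $l=n$. Interior elliptic estimates then show that $w_0,\dots,w_l$ are $O(\zeta^\delta)$ in $W^{2,2n/l}\subset L^{2n/(l-1)}$ on a slightly smaller ball. After $n$ steps, $w_0$ and $w_1$ are $O(\zeta^\delta)$ in $L^\infty(|y|<1)$.

In either case $|w|+|Sw|\lesssim\zeta^\delta h(r)$ at $(x_1,t_1)$, which is the first assertion. Finally, let $t_1\to0$ with $x_1$ in a compact subset of $\R^n\setminus\{0\}$. Then $\zeta\simeq1$ and eventually $\nu<\frac14$. By \eqref{eq:high}, the traces $w_0$, $w_1$ and $g_0$ are $O(t_1^\theta)$ in $L^2(A)$. Lemma \ref{lem:ode} gives $w(x_1,t_1)=O(t_1^\theta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

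\begin{proof}
{\it Step 1.} By Lemma \ref{lem:U} and Proposition \ref{prop:point}, we can fix $\kappa\in(0,1)$ so that, for every radial $g$ obeying \eqref{eq:class}, the function $v=U+\kappa\cD g$ satisfies
\begin{equation}\label{eq:v}
|v|\simeq W,\qquad|Sv|\lesssim W,\qquad\|v(t)\|_{H^s}\lesssim1 .
\end{equation}
On each dyadic annulus, $W(\cdot,t)$ is comparable to a constant. Hence Lemma \ref{lem:comp}, \eqref{eq:dyad} and \eqref{eq:W} give
\begin{equation}\label{eq:F1}
|F(v)|\lesssim W^{p+1},\qquad\|F(v(t))\|_{H^s}\lesssim t^{\theta-1}.
\end{equation}
We claim that, for all $j\ge0$,
\begin{equation}\label{eq:F2}
[F(v)]_j\le C[g]_j+C_j\Big(1+\sum_{i<j}[g]_i\Big),
\end{equation}
where $C$ is independent of $j$, and neither constant depends on $g$.

The case $j=0$ follows from \eqref{eq:F1}. For $j\ge1$, write $S^jF(v)=F'(v)S^jv+R_j$, where derivatives of $F$ are taken in the real sense. The first term is bounded by $Ct^{\theta-1}|S^jv|$. The remainder is a sum of terms
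\[
F^{(l)}(v)\big(S^{j_1}v,\dots,S^{j_l}v\big),\qquad l\ge2,\quad j_i\ge1,\quad j_1+\dots+j_l=j .
\]
The slab $\R^n\times[\tau/4,\tau]$ is foliated by the arcs $\eta\mapsto(e^\eta x,e^{2\eta}\tau)$, $\eta\in J$. Along one arc, $W$ is comparable to a constant $W_0$ with $W_0^p\lesssim\tau^{\theta-1}$, and $|F^{(l)}(v)|\lesssim W_0^{p+1-l}$. Apply H\"older's inequality, and then the second inequality in \eqref{eq:GN} to $\phi=Sv$ with $j-l$ in place of $K$. The $L^2(J)$-norm of the term above is at most
\[
C_jW_0^{p+1-l}\|Sv\|_{L^\infty(J)}^{l-1}\|Sv\|_{H^{j-l}(J)}\le C_j\tau^{\theta-1}\sum_{i<j}\|S^iv\|_{L^2(J)} .
\]
(When $l=j$ this bound is immediate.) Square it and integrate over the arcs. Lemma \ref{lem:U} and \eqref{eq:SD} then yield \eqref{eq:F2}.

\smallskip
{\it Step 2.} Let $\Phi(g)=\pm\alpha F(U+\kappa\cD g)$. By \eqref{eq:F1} and \eqref{eq:F2}, we can choose $\alpha>0$ so small that $\Phi$ preserves \eqref{eq:class} and $\alpha C\le\frac12$. Put $B_j=1$ for $j\le K$, and $B_j=2\alpha C_j(1+\sum_{i<j}B_i)$ for $j>K$. Let $\mathcal G$ be the set of radial $g$ that obey \eqref{eq:class} and satisfy $[g]_j\le B_j$ for every $j$. By \eqref{eq:F2}, $\Phi$ maps $\mathcal G$ into itself.

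The set $\mathcal G$ contains $0$, and it is closed in $X=L^1(0,t_0;L^2)$ by lower semicontinuity of the norms. From \eqref{eq:W} and \eqref{eq:v},
\[
\|\Phi(g)-\Phi(g')\|_X\lesssim\alpha\,\|g-g'\|_X\int_0^{t_0}t^{\theta-1}\,dt .
\]
Thus $\Phi$ has a fixed point in $\mathcal G$, provided that $\alpha$ was chosen small enough. With $\eps^p=\alpha\kappa$, the corresponding $v$ solves $v=U\pm\eps^p\cD F(v)$. It lies in $C([0,t_0];H^s)$, and $S^jv\in L^\infty(0,t_0;L^2)$ for all $j$.

\smallskip
{\it Step 3.} To see that $v$ is smooth for $0<t<t_0$, use the coordinates $(x,t)=(e^\eta y,e^{2\eta})$. In these,
\[
2\Delta_yv-iy\cdot\nabla_yv=-i\partial_\eta v\mp2\eps^pe^{2\eta}F(v).
\]
Locally, $|v|$ is bounded above and below, and every $\partial_\eta^jv$ is square integrable. By \eqref{eq:GN} with $K$ arbitrarily large, every $\partial_\eta^jv$ lies in $L^q_{\rm loc}$ for all $q<\infty$. The same then holds for every $\partial_\eta^jF(v)$. So $v$ and $F(v)$ are smooth functions of $\eta$ with values in $L^q_{\rm loc}(\R^n)$.

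Fix $q>n$. Elliptic regularity shows that $v$ is smooth in $\eta$ with values in $W^{2,q}_{\rm loc}$. So is $F(v)$, because $v$ does not vanish. Iterating gives the same conclusion in $W^{l,q}_{\rm loc}$ for every $l$, and $v$ is $C^\infty$.

\smallskip
{\it Step 4.} Since $v(\cdot,0)$ is real, the formula $v(x,-t)=\overline{v(x,t)}$ extends $v$ to a solution on $[-t_0,t_0]$. By Step 3 and the last part of Proposition \ref{prop:point}, it is continuous away from the origin. Near the origin, $v-\Psi_a=O(1+\rho^{\delta-a})$, so $v/\Psi_a\to1$ by Lemma \ref{lem:Psi}. Also $\|v(t)\|_{L^\infty}^p+\|F(v(t))\|_{H^s}\lesssim|t|^{\theta-1}$, which is integrable. Choose $\lambda>0$ with $\lambda^2T<t_0$. Then
\[
u(x,t)=\eps\lambda^{2/p}\,v\big(\lambda(x-x_*),\lambda^2(t-t_*)\big)
\]
solves \eqref{eq:NLS} on $[0,T]$ and has all the stated properties.

\smallskip
{\it Step 5.} For the converse, assume \eqref{eq:order}. The rescaled functions satisfy
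\[
i\partial_tu_r+\Delta u_r\pm r^{2-ap}F(u_r)=0,\qquad\|u_r(t)\|_{L^2}\lesssim r^{a-n/2}.
\]
Their limit is a free wave, so $r^{2-ap}F(u_r)\to0$ as distributions on $\{t<0\}$. Since $F(u_r)\to F(c\Psi_a)\not\equiv0$, this forces $ap<2$. If $a\ge n/2$, Fatou's lemma would give $\Psi_a(t)\in L^2$ for almost every $t<0$. That is impossible, because $|\widehat\Psi_a(\xi,t)|$ is a nonzero multiple of $|\xi|^{a-n}$. Hence \eqref{eq:range} holds.
\end{proof}

\end{document}
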